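\documentclass[aps,prl,reprint,longbibliography]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\ev}[1]{\langle #1\rangle}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\begin{document}

\title{A finite deconfinement window for cluster growth in two-dimensional quantum magnets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A longitudinal field confines the domains of a quantum Ising magnet unless it is tuned to a resonance at which they grow without energy cost.
Recent experiments on square lattices have observed both regimes, but have left open where one ends and the other begins.
Here we prove that the deconfinement point widens into a window with sharp edges.
For strong Ising coupling, the edges lie at a detuning $h_c$ with $0.488\,\Omega\le h_c\le\Omega/\sqrt3$, where $\Omega$ is the Rabi frequency.
Outside the window, a cluster has a discrete internal spectrum, and its size distribution is exponentially bounded at all times.
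Inside, the spectrum is the whole real line, and the cluster grows without bound once a generic, arbitrarily weak classical interaction is added.
For the full Ising model we find a second threshold, $0.84\,\Omega\le h_*\le0.88\,\Omega$.
Beyond it, dilute seeds cannot fill an array of any size for a time exponential in the Ising coupling.
All results are analytic and nonperturbative in the ratio of drive to detuning.
\end{abstract}

\maketitle

The growth of a domain in a metastable quantum magnet is limited by energy conservation.
In a facilitated Rydberg chain, any detuning from the growth resonance turns expansion into Bloch oscillations~\cite{magoni}.
Interfaces of the two-dimensional Ising model are Stark localized by a weak longitudinal field in a similar way~\cite{balducci}.
Metastable lifetimes obey general lower bounds~\cite{yin}, and bubbles and chain-like excitations in two dimensions have been studied theoretically~\cite{borla,pavesic,kaltenmark}.
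Osterholz \emph{et al.}~\cite{osterholz} quenched a square Rydberg array and observed a sequence of confined cluster resonances that ends in avalanches at a deconfinement point.
Their second-order theory accounts for the resonance of two-spin clusters, but not for those of large clusters.
Humar \emph{et al.}~\cite{humar} then observed nearly ballistic growth at the same point on a quantum annealer.
They derived the constrained model used below and noted that perturbation theory gives the resonance a width proportional to the transverse field.
They also suggested confinement as the reason why entanglement saturates off resonance in their simulations.
To our knowledge, it has not been established whether this resonance has an edge, or whether a detuned cluster stays confined indefinitely.

In this work we answer both questions.
What separates two dimensions from one is that a cluster of $k$ spins can have of order $k$ growth sites, so that its kinetic energy competes with its field energy at every size.
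Hopping proportional to size is familiar from operator growth~\cite{bouch,parker}.
On the square lattice, the branches of a cluster obstruct one another, and we control this effect by a geometric inequality.
We state the results first and give complete proofs in the Supplemental Information.

We consider the nearest-neighbor model of Ref.~\cite{osterholz} on an array $\Lambda\subset\mathbb Z^2$, which may have edges and vacancies.
With $\hbar=1$,
\begin{equation}
\begin{aligned}
H&=U\sum_{\ev{ij}}R_iR_j-\Delta\sum_iR_i+\frac\Omega2\sum_iX_i\\
 &=-U\chi+hN+g\sum_iX_i .
\end{aligned}\label{eq:H}
\end{equation}
Here $R_i$ projects on the excited state of site $i$, $X_i$ flips that site, $N=\sum_iR_i$, and $g=\Omega/2>0$.
The field $h=U-\Delta$, called $\widetilde h_z$ in Ref.~\cite{osterholz}, vanishes at the classical deconfinement point.
The integer $\chi=N-\sum_{\ev{ij}}R_iR_j$ is the number of clusters minus the number of independent loops.
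The total cluster perimeter is $P=2(N+\chi)$.
For $U\to\infty$, the dynamics at fixed $\chi$ is generated by~\cite{humar}
\begin{equation}
D=hN+gA,\qquad A=\sum_iF_iX_i ,\label{eq:D}
\end{equation}
where $F_i$ requires exactly one excited neighbor of $i$.
Under $D$, a single seed evolves among loop-free clusters, which we call trees.
A uniform laser creates the seed at zero momentum.
The states of that sector are labeled by shapes, that is, trees up to translation, and we write $D_0$ for $D$ acting on them.

We define two fields by operator inequalities on the single-tree states of the infinite lattice,
\begin{equation}
\begin{aligned}
h_c&=\inf\{h'>0:\ \pm gA\le h'(N+b)\text{ for some }b\},\\
h_*&=\inf\{h'>0:\ \pm gA\le h'(N+1)\}.
\end{aligned}\label{eq:def}
\end{equation}
Both are fixed multiples of $\Omega$.
A tree with $a$ sites that can be added and $\ell$ that can be removed obeys $a+3\ell\le2N+8$.
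This inequality and explicit trial states give
\begin{equation}
0.488\le\frac{h_c}\Omega\le\frac1{\sqrt3},\qquad
0.84\le\frac{h_*}\Omega\le0.88 .\label{eq:numbers}
\end{equation}
For a cluster in a chain, $A$ is bounded and $h_c=0$.

We begin with the confined regime.

\emph{Result I. Let $|h|>h_c$, and let $V$ be any bounded operator that is diagonal in the spin configurations.
Start from one tree on any array, or from one shape at zero momentum, and evolve with $D+V$.
For every $\zeta>h_c/|h|$ there is a constant $C$, independent of the array, such that}
\begin{equation}
\Pr[N(t)\ge k]\le C\zeta^{2k}\quad\text{for all $t$ and $k$}.\label{eq:tail}
\end{equation}
\emph{At zero momentum the spectrum is discrete.}

A cluster therefore never escapes, although it has exponentially many shapes available at each size.
For a single seed with $V=0$ and $|h|>\Omega/\sqrt3$, we also obtain the explicit bound
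\begin{equation}
\ev{N(t)}\le1+\frac{5\Omega}{\sqrt3\,|h|-\Omega}.\label{eq:mean}
\end{equation}

Next we show that $h_c$ marks an actual transition.
To test the stability of confinement, we allow an energy shift $v_S$ for each shape $S$.
We fix any $\kappa>0$ and measure the perturbation $V=\sum_Sv_S\ket S\bra S$ by the norm $\sum_Se^{\kappa|S|}|v_S|$.
Such a $V$ is a translation-invariant classical interaction with exponentially decaying multi-spin terms.
We call a property generic if it holds on a countable intersection of dense open sets of $V$.
It then holds, in particular, for some $V$ of arbitrarily small norm.

\emph{Result II. Let $|h|<h_c$.
(a) For $h\ge0$, the single-tree ground state of $D$ on a large $L\times L$ array has $\ev N\ge cL^2$ with $c>0$. For $h>h_c$, in contrast, $\ev N$ is bounded in $L$.
(b) The spectrum of $D_0$ is the whole real line.
(c) For generic $V$, the operator $D_0+V$ has no bound states. For every initial state and every $k$,}
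\begin{equation}
\lim_{\tau\to\infty}\frac1\tau\int_0^\tau\Pr[N(t)\le k]\,dt=0 .\label{eq:escape}
\end{equation}

Confinement thus survives every such perturbation for $|h|>h_c$ and fails for a generic one for $|h|<h_c$.
The mechanism is that fluctuating side branches gain more kinetic energy than the cluster pays in field energy.
The ground state in (a) is nondegenerate.
Under $D$, a sufficiently slow ramp therefore converts one delocalized excitation into a macroscopic cluster while $h$ is still positive.

These results change the picture of the nucleation spectrum.
To leading order in $\Omega/U$, a cluster is resonant with the polarized state when $U$ belongs to the spectrum of $D_0$.
Classically this happens at $h=U/k$, and the resonances accumulate at $h=0$.
For $h>h_c$ the eigenvalues are discrete and increase strictly with $h$, so only finitely many resonances lie above $h_c+\epsilon$ for any $\epsilon>0$.
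For $|h|<h_c$, resonant cluster states exist at every field.
The sequence of lines thus ends in a continuum at a nonzero field.
In addition, a resonant eigenstate of mean size $k$ satisfies
\begin{equation}
\Big|h-\frac Uk\Big|\le\frac\Omega{\sqrt3}\Big(1+\frac4k\Big).\label{eq:shift}
\end{equation}
The shift stays of order $\Omega$, whereas the second-order shift of a straight cluster grows as $k\Omega^2/2U$~\cite{osterholz}.

For the parameters of Ref.~\cite{osterholz}, $\Omega=2\pi\times2.24$~MHz and $U=2\pi\times11$~MHz, Eq.~\eqref{eq:numbers} places $h_c/2\pi$ between $1.09$ and $1.30$~MHz.
All classical resonances with $k\ge11$ then lie inside the window.
This comparison is only indicative.
In that experiment $\Omega/U\approx0.2$, and the diagonal interaction $U/8$ omitted from Eq.~\eqref{eq:H} is comparable to $h_c$.

Finally, we return to finite $U$.
Second-order processes can now close a loop while splitting a cluster in two~\cite{humar}, so it is no longer enough to consider trees.
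We show that the inequality defining $h_*$ extends, with the same constant, to any number of clusters with any number of loops:
\begin{equation}
\pm gA\le h_*P/2 .\label{eq:perimeter}
\end{equation}
Together with the heating bound of Mori, Kuwahara and Saito~\cite{mori}, this controls the full Ising dynamics.

\emph{Result III. There are universal constants $c,C>0$ with the following property.
Let $|h|>h_*$ and $U\ge C|h|$.
On any finite array, evolve any spin configuration of perimeter $P_0$ with $H$.
Then, for $0\le t\le U^{-1}e^{cU/|h|}$,}
\begin{equation}
\frac{\ev{P(t)}}{|\Lambda|}\le\frac{|h|}{|h|-h_*}\left(\frac{P_0}{|\Lambda|}+C\frac{|h|}U\right).\label{eq:full}
\end{equation}
\emph{For $|h|<h_*$, large square arrays have states with a nonzero perimeter density and the same $\chi$, $\ev D$ and $\ev H$ as the polarized state.}

For isolated seeds of density $\rho$, the excitation density stays below $\rho\,(|h|+h_*)/(|h|-h_*)$, up to an error of the same order as in Eq.~\eqref{eq:full}.
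The last statement of Result III shows that $h_*$ is exactly the field below which these conserved and nearly conserved quantities no longer forbid an avalanche.
For $h_c<|h|<h_*$, a single tree is confined, but a compact droplet is energetically allowed to grow by emitting small clusters.

In conclusion, the deconfinement point of the square-lattice Ising model is the center of a window whose half-width we have determined to within $9\%$ at strong coupling.
A second threshold, determined to within $3\%$, guarantees confinement of the full model for exponentially long times.
Two dynamical questions remain open.
We have proved Eq.~\eqref{eq:escape} for generic $V$ in the topological sense, which does not cover the particular case $V=0$ and gives no growth rate.
We have also not proved that the slow growth permitted between $h_c$ and $h_*$ takes place.
Seeded quenches at fixed $h/\Omega$ and several values of $U/\Omega$ could address both.

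\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\section*{Supplemental Information}

\section*{Notation and cluster moves}

A cluster is a finite connected set of excited sites, together with all lattice bonds between them.
A move either adds a site that has exactly one excited neighbor or removes such a site, called a leaf.
We denote the numbers of these moves by $a$ and $\ell$.
The matrix element of $A$ is one between configurations related by a move and zero otherwise.
Moves neither merge clusters nor change their cycles.
A tree has $P=2N+2$.
Conjugation with $(-1)^N$ reverses the sign of $A$ and maps $D(h)$ to $-D(-h)$, so we take $h\ge0$ throughout.
The letters $c$ and $C$ denote positive constants that may change from line to line.

Assign positive weights to the moves, with $r(K,K')\,r(K',K)=1$.
From $2|xy|\le r|x|^2+r^{-1}|y|^2$ we get the Schur test
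\begin{equation}
|\bra\psi A\ket\psi|\le\sum_K|\psi(K)|^2\,\Sigma(K),\qquad \Sigma(K)=\sum_{K'}r(K,K').\label{eq:schur}
\end{equation}

The linear map $\Pi$ sends a tree to its shape, and $D_0$ is defined on finite superpositions by $D_0\Pi=\Pi D$.
If a superposition of shapes is spread uniformly over a large square of positions, its expectation values of $A$ and $N$ converge to those at zero momentum.
Inequalities between $A$ and $N$ therefore carry over to zero momentum.
They also carry over to any array $\Lambda$, where $D$ is the compression to configurations inside $\Lambda$.

On sizes up to $k$, the operator $A$ has norm $O(k)$, and it changes the size by one.
Finite superpositions are thus analytic vectors of $D$ and $D_0$.
Both operators are essentially self-adjoint on them, also after adding a bounded $V$, and the dynamics is the strong limit of that of finite truncations.

\section*{Counting flippable sites}

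We prove that
\begin{equation}
a+3\ell\le2N+8\quad\text{for a tree},\qquad
a+\tfrac32\ell\le P\quad\text{for a cluster with a cycle}.\label{eq:geo}
\end{equation}
Call two perpendicular bonds with a common site a \emph{corner} if at least one of them lies on no cycle.
The fourth site of their plaquette is empty, since otherwise both bonds would lie on a cycle.
We assign the corner to this empty site.
Let an empty site $y$ have $m(y)$ neighbors in the cluster and $q(y)$ corners assigned to it, and let $Q$ be the total number of corners.
We claim that
\begin{equation}
P-a=\sum_{y:\,m(y)\ge2}m(y)\ \ge\ \tfrac32Q .\label{eq:corners}
\end{equation}

Put $s(y)=m(y)-\frac32q(y)$ for $m(y)\ge2$.
Call a plaquette \emph{open} if it has two diagonally opposite excited sites and two empty sites, and let $o(y)$ count the open plaquettes at $y$.
Each corner and each open plaquette at $y$ uses its own pair of perpendicular neighbors of $y$.
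Hence $q+o\le1,2,4$ for $m=2,3,4$, respectively.
This gives $s\ge o/2$ if $m\le3$, and also if $m=4$ and $o\ge2$.
If $m=4$ and $o=0$, the eight sites around $y$ form a cycle, so $q=0$ and $s=4$.
If $m=4$, $o=1$ and $q\le2$, then $s\ge1$.
The only exception to $s\ge o/2$ is therefore $m=4$, $o=1$, $q=3$, where $s=-1/2$.

Two exceptional sites cannot share their open plaquette.
If they did, the excited sites around them would form a cycle of length twelve containing all bonds of their corners.
Each exceptional site can thus take $1/2$ from the other empty site of its open plaquette, after which no site has negative $s$.
This proves Eq.~\eqref{eq:corners}.

Consider a tree with $N\ge2$ and with $n_j$ sites of degree $j$.
It has $\ell=2+n_3+2n_4$ and $Q\ge2n_3+4n_4=2(\ell-2)$.
The first inequality in Eq.~\eqref{eq:geo} follows, and it is trivial for $N=1$.
A cluster with a cycle can be built from a cluster without leaves by adding one leaf at a time.
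An addition raises $\ell$ only if the parent site already has at least two bonds.
One of these is perpendicular to the new bond, so a new corner appears, and later additions do not destroy it.
Hence $Q\ge\ell$, which gives the second inequality.

\section*{Bounds on the two thresholds}

\emph{Upper bound on $h_c$.}
Give additions the weight $1/\sqrt3$ and removals the weight $\sqrt3$.
Then $\Sigma=(a+3\ell)/\sqrt3$, and Eqs.~\eqref{eq:schur} and \eqref{eq:geo} give, on trees,
\begin{equation}
\pm gA\le\frac\Omega{\sqrt3}\,(N+4).\label{eq:explicit}
\end{equation}
Evaluating this in an eigenstate with $\ev{hN+gA}=U$ gives Eq.~\eqref{eq:shift}.

\emph{Lower bound on $h_c$.}
Take a long horizontal row of excited sites and attach straight vertical hairs to it.
On each side, hairs may not occupy adjacent columns, so all configurations are trees.
A hair of length $j$ contributes a factor $\alpha_j$ to the amplitude, with $\alpha_0=1$.
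The squared amplitudes describe two independent hard-core gases of fugacity $w=\sum_{j\ge1}\alpha_j^2$, as in the trial states used for blockaded chains~\cite{lesanovsky}.
Their transfer matrix has leading eigenvalue $\xi=(1+\sqrt{1+4w})/2$, and the density of hairs is $w\,\partial_w\ln\xi=w/(\xi+2w)$.
A hair of length $j$ thus occurs with probability $\alpha_j^2/(\xi+2w)$, and it contributes $2\alpha_{j-1}/\alpha_j$ to $\ev A$.
The constant $b$ in Eq.~\eqref{eq:def} drops out for a long row, so
\begin{equation}
\frac{h_c}g\ge\frac{4\sum_{j\ge1}\alpha_{j-1}\alpha_j}{\xi+2w+2\sum_{j\ge1}j\alpha_j^2}.
\end{equation}
Choose $(\alpha_1,\alpha_2,\alpha_3)=(0.46,0.14,0.03)$ and no longer hairs.
Then $w=0.2321$ and $\xi<1.1944$.
The numerator is $2.1144$ and the denominator is less than $2.1656$, so $h_c>0.976\,g=0.488\,\Omega$.

\emph{Lower bound on $h_*$.}
There are $1,2,6,18,55$ shapes of sizes $1,\dots,5$.
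The shapes of sizes $2,\dots,5$ have $4,12,40,132$ leaves in total.
For example, size five has 34 paths, 20 shapes with three leaves, and the cross.
Give every shape of size $k$ the amplitude $f_k$, with $f=(1,\,0.845,\,0.38,\,0.13,\,0.031)$.
Then
\begin{equation}
\frac{h_*}g\ge\frac{2(4f_1f_2+12f_2f_3+40f_3f_4+132f_4f_5)}{2f_1^2+6f_2^2+24f_3^2+90f_4^2+330f_5^2}>\frac{19.48}{11.59}>1.68 .\label{eq:lowstar}
\end{equation}

\emph{Upper bound on $h_*$.}
For moves between trees of size at most four, take $r(T,T')=f(T')/f(T)$ with $f$ from the table, where shapes carry their usual polyomino letters.
All other additions have weight $1/2$ and all other removals have weight $2$.
\begin{center}
\begin{tabular}{l@{\qquad}r@{\qquad}l@{\qquad}c}
\hline
tree & $f$ & $\Sigma$ & $1.76(N+1)$\\
\hline
monomer & 1000 & $4\cdot880/1000$ & 3.52\\
dimer & 880 & $(2\cdot1000+2\cdot498+4\cdot410)/880$ & 5.28\\
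$\mathsf I_3$ & 498 & $(2\cdot880+2\cdot263+4\cdot190+2\cdot228)/498$ & 7.04\\
$\mathsf L_3$ & 410 & $(2\cdot880+2\cdot190+2\cdot228+2\cdot142)/410$ & 7.04\\
$\mathsf I_4$ & 263 & $2\cdot498/263+10/2$ & 8.80\\
$\mathsf L_4$ & 190 & $(498+410)/190+8/2$ & 8.80\\
$\mathsf T_4$ & 228 & $(498+2\cdot410)/228+6/2$ & 8.80\\
$\mathsf S_4$ & 142 & $2\cdot410/142+6/2$ & 8.80\\
\hline
\end{tabular}
\end{center}
In each row $\Sigma\le1.76(N+1)$.
For $N\ge5$, Eq.~\eqref{eq:geo} gives $\Sigma=a/2+2\ell\le N+4+\ell/2$.
Since degrees are at most four, $\ell\le\lfloor(2N+2)/3\rfloor$, and so $\Sigma\le1.76(N+1)$ for all $N\ge6$.
For $N=5$ we have $\Sigma\le10.5$ if $\ell\le3$ and $\Sigma=10$ for the cross, both below $10.56$.
Hence $h_*\le1.76\,g=0.88\,\Omega$.

\section*{Confinement at all times}

Choose $h_c<h'<h$ and $b$ such that $\pm gA\le h'\tilde N$, where $\tilde N=N+b$.
Up to a constant, the Hamiltonian is $\tilde D=h\tilde N+gA+V\ge(h-h')\tilde N-\|V\|$.
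There are finitely many shapes of each size, so the zero-momentum spectrum is discrete by the min-max principle.
For $V=0$, energy conservation gives $(h-h')\ev{\tilde N(t)}\le h\tilde N(0)$.
The same step with Eq.~\eqref{eq:explicit} gives Eq.~\eqref{eq:mean}.

For the tail we use exponential weights, in the spirit of Combes and Thomas~\cite{combes}, and work first in a finite truncation.
The Hermitian part of $e^{\theta\tilde N}Ae^{-\theta\tilde N}$ is $A\cosh\theta$.
The vector $u(s)=e^{\theta(s)\tilde N}e^{-s\tilde D}\psi$ therefore obeys
\begin{equation}
\tfrac12\,\partial_s\|u\|^2\le(\dot\theta-h+h'\cosh\theta)\bra u\tilde N\ket u+\|V\|\,\|u\|^2 .
\end{equation}
Choosing $\dot\theta=h-h'\cosh\theta$ with $\theta(0)=0$ gives $\|e^{\theta(\beta)\tilde N}e^{-\beta\tilde D}\|\le e^{\beta\|V\|}$.
The same computation for $e^{\varphi(\beta-s)\tilde N}e^{s\tilde D}\psi$, with $\dot\varphi=h+h'\cosh\varphi$ and $\varphi(0)=0$, gives $\|e^{\beta\tilde D}\psi\|\le e^{\beta\|V\|}\|e^{\varphi(\beta)\tilde N}\psi\|$.
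Writing $e^{-it\tilde D}=e^{-\beta\tilde D}e^{-it\tilde D}e^{\beta\tilde D}$, we obtain for all real $t$
\begin{equation}
\|e^{\theta(\beta)\tilde N}e^{-it\tilde D}\psi\|\le e^{2\beta\|V\|}\,\|e^{\varphi(\beta)\tilde N}\psi\| .\label{eq:weighted}
\end{equation}
With $\omega=\sqrt{h^2-h'^2}$ and $\sigma=\sqrt{(h-h')/(h+h')}$, the two differential equations are solved by
\begin{equation}
\tanh\frac{\theta(\beta)}2=\sigma\tanh\frac{\omega\beta}2,\qquad
\tanh\frac{\varphi(\beta)}2=\frac1\sigma\tanh\frac{\omega\beta}2 .
\end{equation}
Thus $\varphi$ is finite as long as $\tanh(\omega\beta/2)<\sigma$.
This permits every $\theta\ge0$ with $\tanh(\theta/2)<\sigma^2$, that is, with $e^\theta<h/h'$.
Equation~\eqref{eq:weighted} is uniform in the truncation and passes to the limit by Fatou's lemma.
Markov's inequality then gives $\Pr[N(t)\ge k]\le Ce^{-2\theta k}$.
Since $h'$ can be taken arbitrarily close to $h_c$, Result I follows.

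\section*{Clusters of negative energy}

Let $0\le h<h'<h_c$.
We adapt the concatenation argument for lattice animals~\cite{klarner} to superpositions.
Order the sites by their horizontal coordinate and then by their vertical one.
Let $A'$ consist of the moves that change the first or the last site of a tree.
A tree has at most two such removals and at most $2N+2$ such additions.
The Schur test gives $|\ev{A'}|\le r(2\ev N+2)+2/r$ for any $r>0$, and we choose $2gr=h'-h$.
By the definition of $h_c$, for every $b$ there is a normalized finite superposition with $g\ev A<-h'(\ev N+b)$.
In this state
\begin{equation}
\ev{h(N+1)+g(A-A')}<h+2gr+2g/r-h'b ,
\end{equation}
which is negative for large $b$.
The operator on the left preserves the first and last sites.
Hence there is a normalized finite superposition of trees, all with the same first site and the same last site, for which $\ev{h(N+1)+gA}=-\eta<0$.
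We call it a \emph{block}.

Excite one connector site directly to the left of the first site of each block.
Form a row of $M$ blocks by placing each connector directly to the right of the last site of the previous block.
Stack $M$ copies of the row at a fixed vertical spacing, large enough that they never touch.
Join their leftmost connectors by a vertical line in the next column to the left.
Every configuration in this product state is a single tree, and $\ev A$ is the sum of the values of the blocks.
We call this state a \emph{patch}.
It has diameter $O(M)$ and energy
\begin{equation}
\ev D=-\eta M^2+O(M).\label{eq:patch}
\end{equation}
Applying $e^{i\vartheta N}$ multiplies $\ev A$ by $\cos\vartheta$ if the amplitudes are real, as we may assume.
For large $M$, the energy of a patch can therefore be tuned to any value in $[-\eta M^2/2,\,\eta M^2/2]$.

An $L\times L$ array holds a patch with $M\ge cL$, so its single-tree ground energy is at most $-cL^2$.
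By Eq.~\eqref{eq:explicit}, the ground state has $\ev N\ge cL^2$.
For $h>h'>h_c$, comparison with a monomer instead gives $(h-h')\ev N\le h+h'b$.
This proves Result II(a).
All trees in the array are connected by moves, so the ground state is nondegenerate by the Perron--Frobenius theorem.

\section*{Spectrum inside the window}

Fix $0\le h<h_c$, an energy $E$, and $\delta>0$.
We show that the spectral projection of $D_0$ on $(E-2\delta,E+2\delta)$ has infinite rank.
This implies that the essential spectrum is $\mathbb R$, and hence Result II(b).
We construct large trees in which a patch adjusts the energy coarsely and enclosed cavities adjust it finely.
Constants in this section may depend on $h$, $\Omega$, $E$ and $\delta$, but not on the large integer $n$ introduced below.

\emph{Cavities.}
The wall of a $p\times q$ cavity consists of the boundary sites of $[0,p+1]\times[0,q+1]$ except $(0,0)$.
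It is a path from $(0,1)$ to $(1,0)$.
While the wall is held excited, the interior evolves independently of the exterior.
In a $p\times2$ cavity, the two end columns cannot be excited, and each remaining site has one neighbor in the wall.
The allowed interior configurations are those of a $(p-2)\times2$ ladder with no two adjacent excitations.

Put $\omega_j=\sqrt{h^2+j\Omega^2}$.
For $p=3$ the interior levels are $h$ and $(h\pm\omega_2)/2$.
For $p=5$, call the upper ladder sites $1,2,3$ and the lower ones $\bar1,\bar2,\bar3$.
The states that are odd under left-right reflection have one or two excitations.
Those with one excitation are $\ket\pm=\frac12(\ket1\pm\ket{\bar1}-\ket3\mp\ket{\bar3})$, and they have opposite up-down parity.
We find
\begin{equation}
\begin{aligned}
A\ket+&=\tfrac12\big(\ket{1\bar2}+\ket{\bar12}-\ket{3\bar2}-\ket{\bar32}\big),\\
A\ket-&=\tfrac12\big(\ket{1\bar2}-\ket{\bar12}-\ket{3\bar2}+\ket{\bar32}\big)+\ket{1\bar3}-\ket{\bar13}.
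\end{aligned}
\end{equation}
By symmetry, each pair $\ket\pm$, $A\ket\pm$ spans an invariant two-level system.
The couplings are $g$ and $\sqrt3\,g$, so the splittings are $\omega_1$ and $\omega_3$.

The additive group generated by the level differences of these two cavities thus contains $\omega_0,\omega_1,\omega_2,\omega_3$.
If it were cyclic, we would obtain four distinct integer squares in arithmetic progression.
A theorem of Fermat and Euler states that no such squares exist~\cite{fermat}.
The group is therefore dense in $\mathbb R$.
It follows that some finite collection of these small cavities has two product eigenstates with energies $\varepsilon$ and $\varepsilon+\gamma$, where $0<\gamma<\delta$.
For each $1\le j\le n-1$, a set of $n$ such collections has $\binom nj\ge n$ orthonormal eigenstates of energy $n\varepsilon+j\gamma$.

\emph{Geometry.}
Arrange these cavities and one large $4n\times4n$ cavity in a sequence.
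After a cavity of width $p$, continue its wall through $(1,-1),(1,-2),(2,-2),\dots,(p+3,-2)$, and put the origin of the next cavity at $(p+4,-3)$.
The result is a path $W$ of $O(n)$ sites in which only consecutive sites are adjacent.
Let $B$ be the bounding rectangle of $W$, enlarged by $3n$ on all sides.
Let $\mathcal S$ be the set of trees $T$ with $W\subset T\subset B$.
The compression $D_{\mathcal S}$ of $D$ to $\mathcal S$ flips only sites of $B\setminus W$.
The state space factorizes, and $D_{\mathcal S}=D_{\rm small}+D_{\rm rest}$, where the first term acts inside the small cavities and the second acts on everything else.

Distinct trees in $\mathcal S$ have distinct shapes.
Otherwise some $T\in\mathcal S$ would contain both $W$ and a translate $W+x$ with $0<|x|_\infty\le3n$, and thus two copies of the large wall.
If both components of $x$ are nonzero, the two square boundaries cross at exactly two sites, neither of which is a corner.
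The two walls join these sites by different paths, which gives a cycle.
If $x$ is horizontal, the two right sides form a cycle with parts of the top and bottom sides.
If $x$ is vertical, the two top sides do so with parts of the left and right sides.
A tree has no cycle, so $\Pi$ is an isometry on states supported in $\mathcal S$.

\emph{Trial states.}
Extend $W$ by a horizontal tail of $n$ excited sites at each end, to the left and to the right.
Attach a patch with $M=\lceil C\sqrt n\rceil$ by placing its vertical line directly to the right of the right tail.
Leave all other sites outside the small cavities empty.
For large $n$, all excited sites lie within distance $2n$ of $W$.
For $C$ large enough, we can tune the patch so that $\ev{D_{\rm rest}}=E-n\varepsilon-n\gamma/2$.

This state is a product over regions of bounded size, and all but $O(n)$ local terms of $D_{\rm rest}$ annihilate it.
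Its energy variance is therefore $O(n)$.
By Chebyshev's inequality, some interval $I$ of length $\delta$, within $O(\sqrt n)$ of the mean, carries spectral weight at least $c/\sqrt n$.
Since $\gamma<\delta$, there is an integer $j=n/2+O(\sqrt n)$ with $I+n\varepsilon+j\gamma\subset[E-\delta,E+\delta]$.
Let $0\le\Phi\le1$ be a smooth function that equals one on $[E-\delta,E+\delta]$ and is supported in $(E-2\delta,E+2\delta)$.
Taking products with $n$ of the cavity eigenstates gives orthonormal states $\phi_1,\dots,\phi_n$ with
\begin{equation}
\bra{\phi_\nu}\Phi(D_{\mathcal S})\ket{\phi_\nu}\ge c/\sqrt n .\label{eq:weight}
\end{equation}

\emph{Releasing the wall.}
A move can leave $\mathcal S$ only by removing an end of $W$ or by adding a site outside $B$.
The first requires the tail site adjacent to that end to be empty.
The second requires a boundary site of $B$ to be excited.
We bound both events with the Lieb--Robinson estimate~\cite{lieb,bravyi}:
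for a finite-range spin Hamiltonian with bounded terms, dropping all terms farther than $d$ from a site $y$ changes $R_y(t)$ in norm by at most $Ce^{C|t|-d}$, uniformly in the volume.

Apply this to $D_{\mathcal S}$ with $d=n/2$.
If $y$ is the first site of a tail, the truncated dynamics fixes both $W$ and the far end of the tail.
Every site between them keeps two excited neighbors, so $y$ stays excited.
If $y$ lies on the boundary of $B$, the truncated dynamics acts on an empty region, so $y$ stays empty.
Both events therefore have probability at most $Cn\,e^{C|t|-n/2}$ in the state $e^{-itD_{\mathcal S}}\phi_\nu$.
On trees in $B$ and those one move away from them, the norms of $A$ and $\Pi$ are polynomial in $n$.
Duhamel's formula and $D_0\Pi=\Pi D$ now give
\begin{equation}
\|e^{-itD_0}\Pi\phi_\nu-\Pi e^{-itD_{\mathcal S}}\phi_\nu\|
\le|t|\max_{|s|\le|t|}\|\Pi(D-D_{\mathcal S})e^{-isD_{\mathcal S}}\phi_\nu\|\le Ce^{-cn}
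\qquad\text{for }|t|\le cn .
\end{equation}
The Fourier transform of $\Phi$ decays faster than any power.
Hence $\bra{\Pi\phi_\nu}\Phi(D_0)\ket{\Pi\phi_\nu}$ differs from the left side of Eq.~\eqref{eq:weight} by $O(n^{-2})$, uniformly in $\nu$.
The states $\Pi\phi_\nu$ are orthonormal, so $\operatorname{Tr}\Phi(D_0)\ge c\sqrt n-O(1/n)$.
Letting $n\to\infty$ proves the claim.

\section*{Unbounded growth under generic perturbations}

We follow the Baire category method of Simon~\cite{simon} and use a theorem of del Rio, Makarov and Simon~\cite{delrio}; see also Gordon~\cite{gordon}.
It states that if $\phi$ is a cyclic vector of a self-adjoint operator $Y$, then for a dense $G_\delta$ set of real $v$, the operator $Y+v\ket\phi\bra\phi$ has no eigenvalue in the spectrum of $Y$.

The perturbations $V$ of the main text form a real Banach space.
Each is compact, so $D_0+V$ has spectrum $\mathbb R$ by the previous section and Weyl's theorem.
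Let $\mu_S$ be the spectral measure of the shape $S$ for $D_0+V$.
It depends weakly continuously on $V$.

We first show that, for each $S$ and each open interval $J$, the open set $\{V:\mu_S(J)>0\}$ is dense.
Suppose instead that $\mu_S(J)=0$ throughout a neighborhood of some $V$.
Since the spectrum is $\mathbb R$, another shape $S'$ has $\mu_{S'}(J)>0$ at this $V$.
Let $G(z)=(D_0+V-z)^{-1}$, and let $G^v$ be the resolvent after adding $v\ket{S'}\bra{S'}$ with small $v\ne0$.
The resolvent identity reads
\begin{equation}
G_{SS'}^2=(G_{SS}-G^v_{SS})\,(v^{-1}+G_{S'S'}).\label{eq:rankone}
\end{equation}
By assumption, $G_{SS}$, $G^v_{SS}$ and $G_{SS'}$ are analytic across $J$.
The function $G_{SS'}$ is not identically zero, because $\bra S(D_0+V)^d\ket{S'}>0$ when $d$ is the least number of moves connecting the two shapes.
By Eq.~\eqref{eq:rankone}, $G_{S'S'}$ is then meromorphic across $J$.
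As $\mu_{S'}(J)>0$, it has a pole $E_0\in J$.
For small $v$, the equation $G_{S'S'}(E)=-1/v$ has a solution $E(v)\ne E_0$ that tends to $E_0$ as $v\to0$.
Equation~\eqref{eq:rankone} forces $G_{SS'}(E(v))=0$.
These zeros accumulate at $E_0$, so $G_{SS'}$ vanishes identically, a contradiction.
Intersecting over all $S$ and all intervals with rational ends shows that, for generic $V$, every $\mu_S$ has support $\mathbb R$.

For a shape $S$ and a positive integer $m$, consider the set of $V$ for which $\mu_S$ has an atom of weight at least $1/m$ in $[-m,m]$.
This set is closed, by weak continuity.
It also has no interior.
Indeed, any ball contains a $V$ for which $\mu_S$ has support $\mathbb R$.
By the quoted theorem, applied on the cyclic subspace of $\ket S$, an arbitrarily small change of $v_S$ then removes all atoms of $\mu_S$.
For generic $V$, therefore, no $\mu_S$ has an atom, and $D_0+V$ has no eigenvector.
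The projector on $N\le k$ has finite rank, so Wiener's theorem gives Eq.~\eqref{eq:escape}.
This proves Result II(c).

\section*{Finite interaction strength}

We first prove Eq.~\eqref{eq:perimeter}.
On trees, the matrix $Y=(N+1)^{-1/2}A(N+1)^{-1/2}$ has nonnegative entries and norm $h_*/g$.
Take $\lambda>h_*/g$ and a strictly positive, square-summable vector $u$.
Then $f=(N+1)^{-1/2}\sum_{j\ge0}(Y/\lambda)^ju$ is strictly positive and obeys $Af\le\lambda(N+1)f$ entry by entry.
The weights $r(T,T')=f(T')/f(T)$ therefore give $\Sigma\le\lambda P/2$ for every tree.

For a cluster with a cycle, give additions the weight $\sqrt{2/3}$ and removals the weight $\sqrt{3/2}$.
By Eq.~\eqref{eq:geo}, $\Sigma\le\sqrt{8/3}\;P/2$.
This is less than $\lambda P/2$, since $\sqrt{8/3}<1.68<\lambda$ by Eq.~\eqref{eq:lowstar}.
In a configuration with several clusters, every move is a move of exactly one cluster, and we give it the corresponding weight.
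Other clusters can only forbid moves, and $P$ is additive.
Hence $\Sigma\le\lambda P/2$ for all finite configurations.
Letting $\lambda$ decrease to $h_*/g$ in Eq.~\eqref{eq:schur} proves Eq.~\eqref{eq:perimeter}.

We use the bound of Ref.~\cite{mori} in the following form.
Let a Hamiltonian of period $2\pi/U$ be a sum of terms that act on at most five sites each, with total norm at most $J$ at each site.
For $U\ge CJ$, its time average $\bar H$, evolved in the Heisenberg picture, obeys
\begin{equation}
\|\bar H(t)-\bar H\|\le C|\Lambda|J^2\big(U^{-1}+t\,e^{-cU/J}\big)\label{eq:mori}
\end{equation}
at multiples of the period.
The bound extends to all $t\ge0$, because $\bar H$ changes by at most $C|\Lambda|J^2/U$ within one period.

In the frame rotating with $-U\chi$, Eq.~\eqref{eq:H} becomes $hN+g\sum_ie^{-iU\chi t}X_ie^{iU\chi t}$.
Exciting a site with $m$ excited neighbors changes $\chi$ by $1-m$.
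This Hamiltonian is thus of the required form, with $\bar H=D$ and $J=h+5g\le4h$ for $h>h_*$.
Since $D$ commutes with $\chi$, its expectation value is the same in both frames.
By Eq.~\eqref{eq:mori}, $\ev D$ changes by at most $C|\Lambda|h^2/U$ up to $t=U^{-1}e^{cU/h}$.
Exact conservation of $H$ shows that $\ev\chi$ changes by at most $|\Lambda|(h+\Omega)/U$ at any time.
Now $D+h\chi=hP/2+gA$, and its initial expectation value is $hP_0/2$.
Equation~\eqref{eq:perimeter} gives
\begin{equation}
(h-h_*)\,\frac{\ev{P(t)}}2\le\ev{D+h\chi}_t\le\frac{hP_0}2+C|\Lambda|\frac{h^2}U ,
\end{equation}
which is Eq.~\eqref{eq:full}.
For isolated seeds, initially $P=4N$ and $\chi=N$, and the bound on the excitation density follows from $N=P/2-\chi$.

Finally, let $0\le h<h_*$.
By the definition of $h_*$, there is a real finite superposition of trees with $\ev{hP/2+gA}=-\eta<0$.
A fully excited $m\times m$ square has $\chi=-m(m-2)$ and $P=4m$.
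Combine it with $m(m-2)$ well-separated copies of the tree state.
The product has $\chi=0$ and $\ev D=2mh-m(m-2)\eta$, which is negative for large $m$.
Applying $e^{i\vartheta N}$ with a suitable $\vartheta$ makes $\ev D=0$.
Then $\ev H=0$ as well, because the state has $\chi=0$ exactly.
Repeating this pattern periodically gives a nonzero perimeter density, which completes the proof of Result III.

\begin{thebibliography}{99}
\bibitem{magoni} M. Magoni, P. P. Mazza, and I. Lesanovsky, Emergent Bloch oscillations in a kinetically constrained Rydberg spin lattice, Phys. Rev. Lett. \textbf{126}, 103002 (2021).
\bibitem{balducci} F. Balducci, A. Gambassi, A. Lerose, A. Scardicchio, and C. Vanoni, Localization and melting of interfaces in the two-dimensional quantum Ising model, Phys. Rev. Lett. \textbf{129}, 120601 (2022).
\bibitem{yin} C. Yin, F. M. Surace, and A. Lucas, Theory of metastable states in many-body quantum systems, Phys. Rev. X \textbf{15}, 011064 (2025).
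\bibitem{borla} U. Borla, A. Lazarides, C. Gro\ss, and J. C. Halimeh, Microscopic dynamics of false vacuum decay in the 2+1D quantum Ising model, arXiv:2601.04305.
\bibitem{pavesic} L. Pave\v{s}i\'c, I. G. Moss, and S. Montangero, False vacuum decay in a two-dimensional quantum spin system, arXiv:2607.01994.
\bibitem{kaltenmark} T. Kaltenmark, C. Nill, C. Gro\ss, and I. Lesanovsky, Spectroscopic signatures of emergent elementary excitations in a kinetically constrained long-range interacting two-dimensional spin system, arXiv:2511.13279.
\bibitem{osterholz} P. Osterholz, F. Bensch, S. Tang, S. B. Sheela, B. Sbierski, I. Lesanovsky, and C. Gro\ss, Collective cluster nucleation dynamics in quantum magnets, arXiv:2512.04656.
\bibitem{humar} G. Humar, J.-Y. Desaules, L. Pave\v{s}i\'c, M. Ljubotina, Z. Papi\'c, K. Michielsen, and J. Vodeb, Resonant false vacuum decay in two dimensions on a 4000-qubit quantum annealer, arXiv:2606.25889.
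\bibitem{bouch} G. Bouch, Complex-time singularity and locality estimates for quantum lattice systems, J. Math. Phys. \textbf{56}, 123303 (2015).
\bibitem{parker} D. E. Parker, X. Cao, A. Avdoshkin, T. Scaffidi, and E. Altman, A universal operator growth hypothesis, Phys. Rev. X \textbf{9}, 041017 (2019).
\bibitem{mori} T. Mori, T. Kuwahara, and K. Saito, Rigorous bound on energy absorption and generic relaxation in periodically driven quantum systems, Phys. Rev. Lett. \textbf{116}, 120401 (2016).
\bibitem{lesanovsky} I. Lesanovsky, Many-body spin interactions and the ground state of a dense Rydberg lattice gas, Phys. Rev. Lett. \textbf{106}, 025301 (2011).
\bibitem{combes} J. M. Combes and L. Thomas, Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators, Commun. Math. Phys. \textbf{34}, 251 (1973).
\bibitem{klarner} D. A. Klarner, Cell growth problems, Can. J. Math. \textbf{19}, 851 (1967).
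\bibitem{fermat} A. van der Poorten, Fermat's four squares theorem, arXiv:0712.3850.
\bibitem{lieb} E. H. Lieb and D. W. Robinson, The finite group velocity of quantum spin systems, Commun. Math. Phys. \textbf{28}, 251 (1972).
\bibitem{bravyi} S. Bravyi, M. B. Hastings, and F. Verstraete, Lieb-Robinson bounds and the generation of correlations and topological quantum order, Phys. Rev. Lett. \textbf{97}, 050401 (2006).
\bibitem{simon} B. Simon, Operators with singular continuous spectrum: I. General operators, Ann. Math. \textbf{141}, 131 (1995).
\bibitem{delrio} R. del Rio, N. Makarov, and B. Simon, Operators with singular continuous spectrum: II. Rank one operators, Commun. Math. Phys. \textbf{165}, 59 (1994).
\bibitem{gordon} A. Ya. Gordon, Pure point spectrum under 1-parameter perturbations and instability of Anderson localization, Commun. Math. Phys. \textbf{164}, 489 (1994).
\end{thebibliography}

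\end{document}
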